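\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\X}{\mathfrak{X}}
\renewcommand{\S}{\mathscr{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Incomplete determinantal processes:\\ a short proof of the transition to Poisson statistics}
\author{Claude}
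\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Delete each particle of a determinantal process independently with a small probability. Lambert proved that linear statistics then pass from random matrix fluctuations to Poisson fluctuations, with an independent sum of the two at the critical rate. We give a short proof by conditioning on the configuration. It shows that the most technical hypothesis of his general theorem can be omitted. For two-dimensional Coulomb gases we also prove the underlying central limit theorem, at the global scale and at all mesoscopic scales, from one $\pb$ identity. The only asymptotic information needed is the leading order of the one-point density, which follows from the same identity.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $\X=\R$ with $d\mu=dx$, or $\X=\C$ with $d\mu=d\A=\pi^{-1}dx\,dy$. Fix a real potential $V\in\mathcal C^2(\X)$ with $V(z)\ge(1+\nu)\log|z|$ for some $\nu>0$ and all large $|z|$. The log-gas at $\beta=2$ is the point process $\Xi=\sum_{i=1}^N\delta_{\lambda_i}$ whose particles have joint density proportional to
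\begin{equation}\label{gas}
\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_{i}e^{-2NV(\lambda_i)} .
\end{equation}
It is determinantal. Its kernel $K^N_V$ is that of the orthogonal projection of $L^2(\mu)$ onto $e^{-NV}\Po_N$, where $\Po_N$ is the space of polynomials of degree less than $N$. We write $\varrho_V$ for the equilibrium density and $\Xi(f)=\sum_i f(\lambda_i)$. Test functions in linear statistics are real-valued.

The \emph{incomplete} process $\widehat\Xi$ is what remains when each particle is deleted independently with probability $q_N=1-p_N$. Bohigas and Pato \cite{BP06} proposed it as a bridge between random matrix and Poisson statistics. Berggren and Duits \cite{BeD17} found the transition for smooth linear statistics of the CUE and the sine process by Riemann--Hilbert methods. Lambert \cite{L19} then proved a general transition theorem for determinantal processes and applied it to the gases \eqref{gas}.

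All these results have the same form. Let $\Lambda_\eta$ be the centered Poisson process with intensity measure $\eta$, so that $\Lambda_\eta(f)$ has mean zero and $n^{\rm th}$ cumulant $\int f^nd\eta$ for $n\ge2$. As in \cite{L19}, the symbol $\Rightarrow$ stands for convergence in distribution together with convergence of all moments. Given test functions $f_N$ and a profile $f$, we say that \emph{the transition holds with parameters $(\sigma^2,\eta,M_N)$} if, for every sequence $q_N\to0$ in $(0,1)$ and with $T_N=q_NM_N$,
\begin{align}
\widehat\Xi(f_N)-\E\big[\widehat\Xi(f_N)\big]&\Rightarrow \mathrm X
&&\text{if } T_N\to0, \label{small}\\
\widehat\Xi(f_N)-\E\big[\widehat\Xi(f_N)\big]&\Rightarrow \mathrm X+\Lambda_{\tau\eta}(-f)
&&\text{if } T_N\to\tau\in(0,\infty), \label{critical}\\
\frac{\widehat\Xi(f_N)-\E\big[\widehat\Xi(f_N)\big]}{\sqrt{T_N}}&\Rightarrow \No\Big(0,\int f^2d\eta\Big)
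&&\text{if } T_N\to\infty, \label{large}
\end{align}
where $\mathrm X\sim\No(0,\sigma^2)$ is independent of $\Lambda_{\tau\eta}$.

The main theorem of \cite{L19} (Theorem~2.2 there) derives this from three hypotheses: convergence of means, a bound on a family of cyclic integrals of the kernel, and a central limit theorem for the complete process. Most of that paper is spent checking the second one. We show in theorem~\ref{thm:main} that it is superfluous. Once the configuration is given, the deletions are independent, and their effect depends on the configuration only through a law of large numbers. Conditioning of this kind is classical in the theory of thinning, see \cite[Section~11.3]{DV08}, and the corresponding splitting of the variance appears in \cite{BeD17}.

\subsection{Results for 2-dimensional Coulomb gases}

Let $\X=\C$ and $\Delta=\p\pb$. Denote by $S$ the support of the equilibrium measure, and let $\S_V=\{z\in\operatorname{int}S:\Delta V(z)>0\}$ be the bulk. Put $\|f\|_{H^1}^2=\int|\pb f|^2d\A$. In this subsection we assume that $V\in\mathcal C^3(\C)$.

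\begin{theorem}\label{thm:global2}
Let $f_N=f\in\mathcal C^2_c(\S_V)$. The transition holds with parameters $\big(\|f\|_{H^1}^2,\ \varrho_V\,d\A,\ N\big)$.
\end{theorem}

For mesoscopic statistics we take
\begin{equation}\label{meso}
f_N(z)=f\big(L_N(z-x_0)\big),\qquad f\in\mathcal C^2_c(\C),\quad x_0\in\S_V,\quad L_N\to\infty,\quad L_N^2/N\to0 .
\end{equation}

\begin{theorem}\label{thm:clt}
If $f_N=f\in\mathcal C^2_c(\S_V)$, or if $f_N$ is given by \eqref{meso}, then
\[
\Xi(f_N)-\E\big[\Xi(f_N)\big]\Rightarrow\No\big(0,\|f\|_{H^1}^2\big).
\]
\end{theorem}

\begin{theorem}\label{thm:meso2}
Let $f_N$ be given by \eqref{meso}. The transition holds with parameters $\big(\|f\|_{H^1}^2,\ d\A,\ NL_N^{-2}\varrho_V(x_0)\big)$.
\end{theorem}

These statements contain \cite[Theorems~1.1--1.3]{L19}, where $V$ is real-analytic, $f$ is $\mathcal C^3$ and $L_N=N^\alpha$ with $0<\alpha<1/2$. The proofs there rest on a two-term expansion of the kernel, its off-diagonal decay, a combinatorial identity of Rider and Vir\'ag \cite{RV07}, and the global central limit theorem of Ameur, Hedenmalm and Makarov \cite{AHM11}. We use none of these. Apart from textbook analysis, we quote only the classical description of the equilibrium measure.

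The work closest to our proof of theorem~\ref{thm:clt} is that of Berman \cite{Berman08,Berman12}. He proves the global theorem, even for Lipschitz functions, by computing the variance under exponentially tilted measures, and we follow this plan. The upper bound on the variance by H\"ormander's estimate \cite{Hormander65} is found in \cite{Berman12} and goes back to Berndtsson \cite{Berndtsson09}, who also studied its asymptotic sharpness. Berman's variance asymptotics use the off-diagonal behavior of the kernel. Here we instead keep the term that is discarded in H\"ormander's argument. This gives the matching lower bound directly, and both bounds involve only the diagonal of the kernel. Other proofs include \cite{BBNY19,LS18}, which treat all $\beta>0$ and mesoscopic scales by much longer arguments, and \cite{DL25}, which contains an elementary proof for the $\infty$-Ginibre process.

\subsection{Results for 1-dimensional log-gases}

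Let $\X=\R$, let $V$ be real-analytic, and put $\S_V=\{\varrho_V>0\}$. Write $a^N_k$ and $b^N_k$ for the off-diagonal and diagonal recurrence coefficients of the orthonormal polynomials $(P_k)_{k\ge0}$ of the weight $e^{-2NV}$.

\begin{theorem}\label{thm:global1}
Suppose that these polynomials exist, and that $a^N_{N+j}\to1/2$ and $b^N_{N+j}\to0$ for each $j\in\mathbb Z$. Let $f_N=f$ be a polynomial. The transition holds with parameters $(\sigma^2,\ \varrho_V\,dx,\ N)$, where
\begin{equation}\label{var1}
\sigma^2=\sum_{k\ge1}k\bigg(\frac1\pi\int_0^\pi f(\cos\theta)\cos(k\theta)\,d\theta\bigg)^2 .
\end{equation}
\end{theorem}

For mesoscopic statistics, fix $x_0\in\S_V$ and $0<\alpha<1$, and write $x_N=x_0+xN^{-\alpha}$ and $y_N=x_0+yN^{-\alpha}$. As in \cite[Section~4.1]{L19}, we start from the bulk asymptotics
\begin{equation}\label{sine}
N^{-\alpha}K^N_V(x_N,y_N)=\frac{\sin\big(\pi N\int_{y_N}^{x_N}\varrho_V(s)\,ds\big)}{\pi(x-y)}+O(N^{-\alpha}),
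\end{equation}
locally uniformly in $x,y\in\R$. They are established for real-analytic potentials in \cite{DKMVZ99} and \cite[Proposition~3.5]{L18}. These references, which are also the ones used in \cite{L19}, assume that $V(x)/\log|x|\to\infty$. We therefore keep \eqref{sine} as an explicit hypothesis.

\begin{theorem}\label{thm:meso1}
Assume \eqref{sine}. Let $f\in\mathcal C^1_c(\R)$ and $f_N(x)=f(N^\alpha(x-x_0))$. The transition holds with parameters $\big(\sigma^2,\ dx,\ N^{1-\alpha}\varrho_V(x_0)\big)$, where\footnote{This is the normalization of \cite{L18}. In \cite{L19} the integral is written over $(0,\infty)$, which drops a factor $2$.}
\begin{equation}\label{var2}
\sigma^2=\int_\R|u|\,|\hat f(u)|^2du,\qquad \hat f(u)=\int_\R f(x)e^{-2\pi ixu}dx .
\end{equation}
\end{theorem}

These are \cite[Theorems~1.4 and~1.5]{L19}. In dimension one we quote the central limit theorems for the complete process, as \cite{L19} does. Nothing further has to be computed.

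\subsection{Plan of the paper}

Section~\ref{sect:general} states and proves the general theorem. Section~\ref{sect:2}, which is independent of it until the last paragraph, treats Coulomb gases in the plane. Section~\ref{sect:1} deduces the results on the line.

\section{The general transition theorem}\label{sect:general}

In this section $\X$ is a complete separable metric space with a Radon measure $\mu$. For each $N$, let $\Xi=\sum_i\delta_{\lambda_i}$ be a point process on $\X$ whose correlation functions satisfy
\begin{equation}\label{hadamard}
\rho_k(x_1,\dots,x_k)\le\rho_1(x_1)\cdots\rho_1(x_k),\qquad k\ge2 .
\end{equation}
By Hadamard's inequality, this holds for every determinantal process with a positive semidefinite kernel $K^N$, and in particular for the Hermitian reproducing kernels considered in \cite{L19}. In that case $\E[\Xi(g)]=\int g(x)K^N(x,x)\,d\mu(x)$.

\begin{lemma}\label{lem:lln}
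Let $M_N\to\infty$, and suppose that $\E[\Xi(|g_N|^k)]=O(M_N)$ for each $k\ge1$. Then $M_N^{-1}\big(\Xi(g_N)-\E[\Xi(g_N)]\big)\to0$ in $L^r$ for every $r<\infty$.
\end{lemma}

\begin{proof}
Treating positive and negative parts separately, we may assume $g_N\ge0$. Expand $\Xi(g_N)^r$ and group the terms according to which indices coincide. By \eqref{hadamard},
\[
\E\big[\Xi(g_N)^r\big]\le\sum_{\pi}\prod_{b\in\pi}\E\big[\Xi(g_N^{|b|})\big]=O(M_N^r),
\]
where $\pi$ runs over the set partitions of $\{1,\dots,r\}$. For $r=2$ the inequality reads $\Var\Xi(g_N)\le\E[\Xi(g_N^2)]=O(M_N)$. The variables in the statement thus tend to $0$ in $L^2$ and are bounded in every $L^r$. H\"older's inequality concludes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f_N$ be functions with $\E[\Xi(|f_N|^n)]<\infty$ for all $n,N\ge1$. Let $M_N\to\infty$, let $\eta$ be a Radon measure on $\X$, and let $f\in L^n(\eta)$ for all $n\ge2$. Assume that
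\begin{align}
&M_N^{-1}\E\big[\Xi(f_N^n)\big]\to\int f^nd\eta\qquad\text{for every }n\ge2, \label{H1}\\
&\Xi(f_N)-\E\big[\Xi(f_N)\big]\Rightarrow\No(0,\sigma^2). \label{H2}
\end{align}
Then, for any $q_N\to0$, all moments converge in \eqref{small}, \eqref{critical} and \eqref{large}. Convergence in distribution holds in \eqref{small} and \eqref{large}. It holds in \eqref{critical} whenever the limit is determined by its moments, for instance when $f\in L^\infty(\eta)$.
\end{theorem}

\begin{proof}
Let $\xi_i$ be the indicator that $\lambda_i$ is deleted. Put $s_N=1$ if $T_N\to\tau\in[0,\infty)$, and $s_N=\sqrt{T_N}$ if $T_N\to\infty$. Since $1-\xi_i=p_N+(q_N-\xi_i)$,
\[
\frac{\widehat\Xi(f_N)-\E[\widehat\Xi(f_N)]}{s_N}
=\underbrace{\frac{p_N}{s_N}\Big(\Xi(f_N)-\E[\Xi(f_N)]\Big)}_{A_N}
+\underbrace{\frac1{s_N}\sum_i(q_N-\xi_i)f_N(\lambda_i)}_{B_N}.
\]
Let $A$ and $B$ be independent, with $(A,B)=(\mathrm X,\Lambda_{\tau\eta}(-f))$ in the first case, and with $A=0$ and $B\sim\No(0,\int f^2d\eta)$ in the second. By \eqref{H2}, the moments of $A_N$ converge to those of $A$.

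Given $\Xi$, the variable $B_N$ is an absolutely convergent sum of independent centered terms. We have
\[
\log\E\big[e^{z(q_N-\xi_i)}\big]=q_N(e^{-z}-1+z)+O(q_N^2)
\]
uniformly for complex $|z|\le1$. So for $n\ge2$ the $n^{\rm th}$ conditional cumulant of $B_N$ equals
\begin{equation}\label{conditional}
\big((-1)^n+O(q_N)\big)\,\frac{T_N}{s_N^n}\,\frac{\Xi(f_N^n)}{M_N},
\end{equation}
with a deterministic $O(q_N)$. Lemma~\ref{lem:lln} applies to $g_N=f_N^n$, by \eqref{H1} and the bound $|f_N|^m\le f_N^2+f_N^{2m}$ for $m\ge2$. The last factor in \eqref{conditional} therefore tends to $\int f^nd\eta$ in every $L^r$. The factor $T_N/s_N^n$ tends to $\tau$ in the first case and to $\1_{n=2}$ in the second. Hence \eqref{conditional} tends, in every $L^r$, to the $n^{\rm th}$ cumulant of $B$.

Moments are polynomials in the cumulants, so $\E[B_N^k\,|\,\Xi]\to\E[B^k]$ in $L^2$ for each $k$. Since $A_N^j$ is a function of $\Xi$ and is bounded in $L^2$,
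\[
\E\big[A_N^jB_N^k\big]=\E\Big[A_N^j\,\E[B_N^k\,|\,\Xi]\Big]\to\E[A^j]\,\E[B^k]\qquad\text{for all }j,k\ge0 .
\]
Thus the moments of $A_N+B_N$ converge to those of $A+B$, and the method of moments gives the remaining assertions. If $f\in L^\infty(\eta)$, then $A+B$ has a finite Laplace transform and so is determined by its moments.
\end{proof}

\begin{remark}
Conditions \eqref{H1} and \eqref{H2} are the first and third hypotheses of \cite[Theorem~2.2]{L19}, except that we do not need $n=1$ in \eqref{H1}. That theorem is printed with $\Lambda_{\tau\eta}(f)$ in the critical regime. The sign in \eqref{critical} is the one given by the cumulants computed there, and it agrees with the other theorems of \cite{L19}.
\end{remark}

\begin{remark}
Moment determinacy in \eqref{critical} is used tacitly in \cite{L19}, and it cannot be dropped. On $\X=\R\sqcup\N$, take the $N$-particle GUE on $\R$ together with the deterministic points $1,\dots,N^2$ of $\N$. Let $M_N=N^2$, let $f_N(x)=x$ on $\R$, and let $f_N(i)=a_i$ on $\N$, where the empirical moments of $(a_i)$ tend to those of a lognormal law. Then \eqref{H1} and \eqref{H2} hold with $f(x)=x$ and \emph{any} probability measure $\eta$ on $(0,\infty)$ having these moments. So does the second hypothesis of \cite{L19}, since the deterministic points contribute $0$ to it and the GUE contributes $O(N)$. There are many such $\eta$, and they give different laws in \eqref{critical}. In all the applications below, $f\in L^\infty(\eta)$.
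\end{remark}

\section{The transition in two dimensions}\label{sect:2}

\subsection{Distance to holomorphic functions}

For a real weight $\phi$, let $\langle\cdot,\cdot\rangle_\phi$, $\|\cdot\|_\phi$ and $\dist_\phi$ refer to $L^2(e^{-\phi}d\A)$, and let $\Ho_\phi$ be the subspace of entire functions. The next lemma is H\"ormander's argument \cite{Hormander65}, written as an identity.

\begin{lemma}\label{lem:dual}
Let $\phi\in\mathcal C^1(\C)$ have a locally bounded distributional Laplacian. For every complex-valued $F\in\mathcal C^1_c(\C)$,
\[
\dist_\phi(F,\Ho_\phi)^2=\sup_{v\in\mathcal C^1_c(\C)}I_\phi(F,v),\qquad
I_\phi(F,v):=\int\Big(2\Re(\bar v\,\pb F)-|v|^2\Delta\phi-|\pb v|^2\Big)e^{-\phi}d\A .
\]
\end{lemma}

\begin{proof}
Let $Dv=-e^{\phi}\p(e^{-\phi}v)=v\,\p\phi-\p v$ for $v\in\mathcal C^1_c(\C)$. Then $\langle G,Dv\rangle_\phi=-\int G\,\pb(\bar ve^{-\phi})\,d\A$. By Weyl's lemma, $\Ho_\phi$ is the orthogonal complement of the range of $D$. Consequently
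\[
\dist_\phi(F,\Ho_\phi)^2=\sup_v\Big(2\Re\langle F,Dv\rangle_\phi-\|Dv\|_\phi^2\Big).
\]
Integration by parts gives $\langle F,Dv\rangle_\phi=\langle\pb F,v\rangle_\phi$. If $v$ and $\phi$ are smooth, then $\pb Dv=D\pb v+v\Delta\phi$, whence
\[
\|Dv\|_\phi^2=\langle\pb Dv,v\rangle_\phi=\|\pb v\|_\phi^2+\int|v|^2\Delta\phi\,e^{-\phi}d\A .
\]
The equality of the outer terms extends to our $v$ and $\phi$ by mollification, because the mollified functions converge in $\mathcal C^1_{\rm loc}$ and the Laplacians of the mollified weights converge in $L^1_{\rm loc}$.
\end{proof}

We need the following facts about the equilibrium measure; see \cite[Theorem~I.1.3]{ST97} and \cite{HM13}. Its support $S$ is compact, its density is $\varrho_V=2\Delta V\,\1_S$, and for a suitable constant $c_V$ the function
\[
\check V(z)=c_V+\int\log|z-w|\,\varrho_V(w)\,d\A(w)
\]
satisfies $\check V\le V$ on $\C$, with equality on $S$. As $\varrho_V$ is a bounded probability density with compact support, $\check V$ is $\mathcal C^1$, $2\Delta\check V=\varrho_V$, and $\check V(z)=\log|z|+O(1)$ at infinity.

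Let $f_N$ be as in theorem~\ref{thm:clt}, with $L_N=1$ in the global case. For large $N$, the support of $f_N$ lies in a fixed compact subset of $\S_V$ and has area $O(L_N^{-2})$. The derivatives of $f_N$ of order $j\le2$ are $O(L_N^j)$, and $\|f_N\|_{H^1}=\|f\|_{H^1}$. For $t\in[-1,1]$, set
\[
\psi=2NV-tf_N,\qquad\check\psi=2N\check V-tf_N .
\]
From now on $N$ is large, and all estimates are uniform in $t$. We have $\check\psi\le\psi$, with equality on $\S_V$, and $\Delta\check\psi=N\varrho_V-t\Delta f_N$. Since $L_N^2=o(N)$, it follows that
\begin{equation}\label{laplacian}
\Delta\check\psi\ge0\ \text{ on }\C,\qquad \Delta\psi=\Delta\check\psi=(1+o(1))N\varrho_V\ \text{ uniformly on }\S_V .
\end{equation}

\begin{lemma}\label{lem:bounds}
For all complex-valued $F,v\in\mathcal C^1_c(\S_V)$,
\[
I_\psi(F,v)\le\dist_\psi(F,\Po_N)^2\le\int_{\S_V}\frac{|\pb F|^2}{\Delta\psi}\,e^{-\psi}d\A .
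\]
\end{lemma}

\begin{proof}
The growth of $V$ gives $\Po_N\subset\Ho_\psi$, so the first inequality follows from lemma~\ref{lem:dual}. An entire function $u$ with $\int_{|z|>1}|u|^2|z|^{-2N}d\A<\infty$ is a polynomial of degree less than $N$, as one sees by integrating its Taylor series over circles. So $\Ho_{\check\psi}\subset\Po_N$. Together with $\check\psi\le\psi$ and lemma~\ref{lem:dual}, this gives
\[
\dist_\psi(F,\Po_N)^2\le\dist_{\check\psi}(F,\Ho_{\check\psi})^2=\sup_{g\in\mathcal C^1_c(\C)} I_{\check\psi}(F,g).
\]
By \eqref{laplacian}, the integrand of $I_{\check\psi}(F,g)$ is nonpositive outside $\S_V$. On $\S_V$ we have $\check\psi=\psi$ and $2\Re(\bar g\,\pb F)-|g|^2\Delta\psi\le|\pb F|^2/\Delta\psi$.
\end{proof}

\subsection{The one-point density}

Let $u_1,\dots,u_N$ be an orthonormal basis of $\Po_N$ for $\langle\cdot,\cdot\rangle_\psi$, and put
\begin{equation}\label{extremal}
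K_t(z)=\sum_{k=1}^N|u_k(z)|^2e^{-\psi(z)}=\max_{u\in\Po_N\setminus\{0\}}\frac{|u(z)|^2e^{-\psi(z)}}{\|u\|_\psi^2}.
\end{equation}
The second equality is the Cauchy--Schwarz inequality, and $K_0(z)=K^N_V(z,z)$. We estimate $K_t$ by the standard peak function argument; compare \cite{Tian90}, and \cite{Berman09,AHM10}, where $\check V$ is used as it is here.

\begin{lemma}\label{lem:density}
We have $K_t(z)=(1+o(1))N\varrho_V(z)$, uniformly for $z$ in compact subsets of $\S_V$.
\end{lemma}

\begin{proof}
Fix $R>1$. Let $b=N\varrho_V(z)=2N\Delta V(z)$, and use the coordinate $w$ defined by $\zeta=z+w/\sqrt b$. On the disk $|w|\le R+1$, the function $f_N$ varies by $O(L_N/\sqrt N)=o(1)$. Taylor's formula for $V$ then gives, on this disk,
\[
\psi(\zeta)=2\Re h(w)+|w|^2+o(1),
\]
where $h(w)=\tfrac12\psi(z)+2N\p V(z)(\zeta-z)+N\p^2V(z)(\zeta-z)^2$ is holomorphic in $w$. To a function $F$ we associate $\widetilde F(w)=b^{-1/2}F(\zeta)e^{-h(w)}$. Then $|F(z)|^2e^{-\psi(z)}=b|\widetilde F(0)|^2$, and on the disk
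\begin{equation}\label{rescale}
|F(\zeta)|^2e^{-\psi(\zeta)}d\A(\zeta)=(1+o(1))\,|\widetilde F(w)|^2e^{-|w|^2}d\A(w).
\end{equation}
If $\widetilde F$ is holomorphic for $|w|<R$, the sub-mean value inequality on circles and \eqref{rescale} yield
\begin{equation}\label{submean}
(1-e^{-R^2})\,|\widetilde F(0)|^2\le(1+o(1))\,\|F\|_\psi^2 .
\end{equation}
Applying this to $F\in\Po_N$ shows that $K_t(z)/b\le(1-e^{-R^2})^{-1}+o(1)$.

For the lower bound, choose $F$ so that $\widetilde F$ is a fixed $\mathcal C^1$ cutoff function with values in $[0,1]$, equal to $1$ for $|w|\le R$ and to $0$ for $|w|\ge R+1$, and with $|\pb\widetilde F|\le1$. Let $u$ be the orthogonal projection of $F$ onto $\Po_N$. By \eqref{rescale}, $\|u\|_\psi^2\le\|F\|_\psi^2\le1+o(1)$. On the support of $F$ we have $\Delta\psi=(1+o(1))b$, so lemma~\ref{lem:bounds} gives
\[
\|F-u\|_\psi^2\le(1+o(1))\int|\pb\widetilde F|^2e^{-|w|^2}d\A(w)\le(1+o(1))\,e^{-R^2}.
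\]
Now \eqref{submean}, applied to $F-u$, shows that $|1-\widetilde u(0)|^2\le(e^{R^2}-1)^{-1}+o(1)$. By \eqref{extremal},
\[
K_t(z)/b\ge|\widetilde u(0)|^2/\|u\|_\psi^2\ge\big(1-(e^{R^2}-1)^{-1/2}\big)^2-o(1).
\]
Let $N\to\infty$ and then $R\to\infty$ in both bounds.
\end{proof}

\subsection{Proofs of theorems~\ref{thm:global2}--\ref{thm:meso2}}

\begin{proof}[Proof of theorem~\ref{thm:clt}]
Let $\Phi_N(t)=\log\E\exp\big(t\,\Xi(f_N)-t\,\E[\Xi(f_N)]\big)$. Then $\Phi_N(0)=\Phi_N'(0)=0$, and $\Phi_N''(t)$ is the variance of $\Xi(f_N)$ for the gas \eqref{gas} with $2NV$ replaced by $\psi$. That gas is determinantal with kernel $\sum_ku_k(z)\overline{u_k(w)}$ relative to $e^{-\psi}d\A$. Its one- and two-point functions give
\[
\Phi_N''(t)=\sum_k\|f_Nu_k\|_\psi^2-\sum_{j,k}|\langle f_Nu_k,u_j\rangle_\psi|^2=\sum_k\dist_\psi(f_Nu_k,\Po_N)^2 .
\]
Let $g=\pb f_N/(N\varrho_V)\in\mathcal C^1_c(\S_V)$. Apply lemma~\ref{lem:bounds} with $F=f_Nu_k$ and $v=gu_k$. Since $u_k$ is holomorphic, $\pb F=u_k\pb f_N$ and $\pb v=u_k\pb g$. Summing over $k$, we find
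\begin{equation}\label{sandwich}
\int|\pb f_N|^2\Big(2-\frac{\Delta\psi}{N\varrho_V}\Big)\frac{K_t}{N\varrho_V}\,d\A-\int|\pb g|^2K_t\,d\A
\ \le\ \Phi_N''(t)\ \le\ \int|\pb f_N|^2\frac{K_t}{\Delta\psi}\,d\A ,
\end{equation}
where the integrals are over $\supp f_N$. By \eqref{laplacian} and lemma~\ref{lem:density}, the first and last integrals both tend to $\|f\|_{H^1}^2$. In the middle one, $\pb g=O(L_N^2/N)$ and $K_t=O(N)$ on a set of area $O(L_N^{-2})$, so this integral is $O(L_N^2/N)=o(1)$.

Hence $\Phi_N''\to\|f\|_{H^1}^2$ uniformly on $[-1,1]$, and so $\Phi_N(t)\to t^2\|f\|_{H^1}^2/2$ on this interval. Convergence of Laplace transforms near $0$ implies convergence in distribution and of all moments.
\end{proof}

\begin{proof}[Proof of theorems~\ref{thm:global2} and~\ref{thm:meso2}]
Lemma~\ref{lem:density} with $t=0$ gives
\[
\E[\Xi(f_N^n)]=N\int f_N^n\varrho_V\,d\A+o(NL_N^{-2}).
\]
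In the global case this is \eqref{H1}. In the mesoscopic case \eqref{H1} follows after rescaling, since $\varrho_V$ is continuous at $x_0$. Condition \eqref{H2} is theorem~\ref{thm:clt}, and $f$ is bounded. Theorem~\ref{thm:main} applies.
\end{proof}

\section{The transition in one dimension}\label{sect:1}

\begin{proof}[Proof of theorem~\ref{thm:global1}]
The measures $N^{-1}K^N_V(x,x)\,dx$ converge weakly to $\varrho_V\,dx$, and
\[
N^{-1}K^N_V(x,x)\le e^{CN}(1+|x|)^{2N}e^{-2NV(x)}
\]
for a constant $C$ depending only on $V$; see \cite{Johansson98} and \cite[Theorem~11.1.2]{PS11}. The right side is at most $|x|^{-\nu N}$ outside a fixed compact set. The convergence therefore extends to polynomials, which gives \eqref{H1}.

Breuer and Duits \cite[Corollary~2.2 and its proof]{BD17} showed that, under our assumption on the recurrence coefficients, the cumulants of $\Xi(f)-\E[\Xi(f)]$ converge, for every polynomial $f$, to those of the centered Gaussian law with variance \eqref{var1}. This is \eqref{H2}. As $f$ is bounded on the compact support of $\varrho_V$, theorem~\ref{thm:main} applies.
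\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:meso1}]
On the diagonal, \eqref{sine} gives $K^N_V(x_N,x_N)=(1+o(1))N\varrho_V(x_0)$ locally uniformly in $x$. A change of variables yields \eqref{H1}. By \cite[Theorem~1.2 and its proof]{L18}, the asymptotics \eqref{sine} imply that for $f\in\mathcal C^1_c(\R)$ the cumulants of $\Xi(f_N)-\E[\Xi(f_N)]$ converge to those of the centered Gaussian law with variance \eqref{var2}. This is \eqref{H2}, and theorem~\ref{thm:main} applies once more.
\end{proof}

\end{document}
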